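# The octagon at strong coupling for all bridge lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** The octagon of planar $\mathcal N=4$ SYM is the Fredholm determinant of a truncated Bessel operator whose order is the bridge length $\ell$. Its known strong coupling expansion holds at fixed $\ell$ and breaks down for $\ell\sim g$, where only the leading term has been found. We prove an expansion to all orders in $1/g$ whose remainder is uniform in $\ell$, up to $\ell=\infty$. It applies to analytic symbols with a Fisher–Hartwig singularity of any real strength at the origin. Every term is given in closed form through Witten–Kontsevich intersection numbers. For $\ell\sim g$ we obtain the Szegő–Akhiezer–Kac formula and all its power corrections. At fixed $\ell$ we recover the formula conjectured by Belitsky and Korchemsky.

## 1 Introduction

Certain four-point functions of heavy half-BPS operators in planar $\mathcal N=4$ SYM factorize into octagons $\mathbb O_\ell$, labelled by the length $\ell$ of an internal bridge [2]. Starting from the determinant formula of [3], Belitsky and Korchemsky [1] wrote $\mathbb O_\ell$ as the determinant of a Bessel operator and obtained

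$$\log\mathbb O_\ell\sim S_\ell+\sum_{k\ge2}\frac{A_k}{2k(k-1)}\,g^{1-k}.\tag{1.1}$$

Here $S_\ell$ collects the terms of order $g$, $\log g$ and $g^0$. For singular symbols its form was a conjecture. The $A_k$ were computed one at a time from an ansatz.

The series (1.1) is not uniform in $\ell$. Since $A_{2k}\sim\ell^{2k}$, infinitely many of its terms are of order $g$ when $\ell\sim g$. The leading behavior in that regime was found in [4] and [1]. The constant term and the further corrections were left as an open problem in [1].

Most other results concern fixed $\ell$. The Szegő–Akhiezer–Kac formula was proved by Basor and Ehrhardt for regular symbols [5], and for singular symbols at $\ell=\pm\frac12$ [6]. For regular symbols, Gorbunov found an exact expression for the remainder [7]. Huang, Xu and Zhao treated the Fermi weight by Riemann–Hilbert methods [8]. Exponentially small corrections to (1.1) were computed in [9,10]. At large order, Charlier and Lenells obtained the asymptotics for piecewise constant symbols [11], a class that does not contain the octagon.

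In this paper we prove that, for every $H\ge0$,

$$\log\mathbb O_\ell=S_\ell+\mathcal F_0+\dots+\mathcal F_H+O(g^{-2H-1})\qquad\text{uniformly in }\ell .\tag{1.2}$$

Up to an explicit subtraction, $\mathcal F_h$ is the genus $h$ free energy of two-dimensional topological gravity, with couplings determined by the symbol.

The proof combines the method of differential equations [12,1] with an a priori estimate. The differential equations reduce to the string equation of Dalley, Johnson, Morris and Wätterstam [13]. For regular symbols an equivalent equation was derived by Ruzza [14]. On the level of formal series, the passage from this equation to intersection numbers parallels known relations between the Brézin–Gross–Witten and Witten–Kontsevich partition functions [15,16]. What is new here is that these series describe the determinant itself, with a uniform error and with the constant included.

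Section 2 defines the determinant and Section 3 states the result. Sections 4–6 contain the proof. Section 7 examines large and finite bridges. Three appendices collect auxiliary calculations.

## 2 Octagon as a Bessel determinant

### 2.1 Symbols

Put $R=2g$. Following [1], we take the octagon to be

$$\mathbb O_\ell=\det(1-\mathbf B_\ell)_{[0,R]},\qquad \mathbf B_\ell(t,t')=\sqrt{tt'}\int_0^\infty dz\,z\,J_\ell(tz)\,\chi(z^2)\,J_\ell(t'z).\tag{2.1}$$

Write $\sigma(\lambda)=1-\chi(\lambda)$ and $\Sigma_\delta=\{\lambda:|\arg(\lambda+\delta)|<\delta\}$. We call the symbol *admissible* if, for some real $\beta$ and $0<\delta<1$,

$$\sigma=e^{\psi},\qquad \psi(\lambda)=\beta\log\lambda+f(\lambda),\tag{2.2}$$

where $f$ is holomorphic in $\Sigma_\delta$ and $\psi$ decays faster than any power as $\lambda\to\infty$ in $\Sigma_\delta$. The symbol may be complex.

The "simplest" octagon has

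$$\chi(\lambda)=\frac{\cosh y+\cosh\xi}{\cosh y+\cosh\sqrt{\lambda+\xi^2}}.\tag{2.3}$$

For real $y,\xi$ it is admissible with $\beta=1$. Indeed, $\sigma$ is meromorphic and tends to $1$ exponentially fast, so a thin sector avoids all its zeros and poles except $\lambda=0$. The other symbols of [1] have a different constant in the numerator. They are admissible with $\beta=0$ whenever $\sigma$ has no zero on $[0,\infty)$.

Throughout, $\nu=\ell+\beta$ and $\ell\ge\ell_0$, where $\ell_0>\max(-1,-1-\beta)$ is fixed. A prime denotes $\partial_R$ at fixed $\ell$ and $\lambda$. A dot denotes the derivative of a function of one variable.

### 2.2 Exact relations

With $p=\sqrt{-\lambda}$, let

$$\varphi_\ell=\sqrt R\,p^{-\ell}I_\ell(pR),\qquad \theta_\ell=\sqrt R\,p^{\ell}K_\ell(pR),\qquad V=\frac{\ell^2-1/4}{R^2}.$$

We omit the index when it equals $\ell$. Both functions solve $\varphi''=(V-\lambda)\varphi$, and $\varphi'\theta-\varphi\theta'=1$. The function $\varphi$ is entire in $\lambda$, while $\theta$ has the jump $\theta_+-\theta_-=i\pi\lambda^\ell\varphi$ across $\lambda>0$.

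Set $\langle F\rangle=\frac12\int_0^\infty F(\mu)\mu^\ell d\mu$. With respect to this measure $\mathbb O_\ell=\det(1-K\chi)$, where

$$K(\lambda,\mu)=\int_0^R\varphi(t,\lambda)\varphi(t,\mu)\,dt=\frac{\varphi(\lambda)\varphi'(\mu)-\varphi'(\lambda)\varphi(\mu)}{\lambda-\mu}.$$

If $\mathbb O_\ell\neq0$, define $q=(1-K\chi)^{-1}\varphi$ and a second function $r$ by

$$q=c_1\varphi+c_2\varphi',\quad r=c_1\theta+c_2\theta',\qquad c_1=1+\Big\langle\frac{\chi q\varphi'}{\lambda-\mu}\Big\rangle,\quad c_2=-\Big\langle\frac{\chi q\varphi}{\lambda-\mu}\Big\rangle.\tag{2.4}$$

Then $r_+-r_-=i\pi\lambda^\ell\sigma q$. Since $c_1$ and $c_2$ are bounded at infinity, the product $W=qr$ grows at most polynomially there.

**Lemma 1.** *Let $Q=\mathbb O_\ell'/\mathbb O_\ell$ and $U=V-2Q'$. Then $Q=-\langle\chi q\varphi\rangle$, and*

$$q''=(U-\lambda)q,\qquad r''=(U-\lambda)r,\tag{2.5}$$

$$(RQ)'=-2\langle\mu\dot\sigma q^2\rangle,\qquad\qquad \mathbb O_{\ell+1}/\mathbb O_\ell=q(0)/\varphi_\ell(0).\tag{2.6}$$

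The equations for $q$ and $(RQ)'$ are those used in [1]. Appendix A proves the lemma.

## 3 Uniform Szegő–Akhiezer–Kac formula

Let $\tilde\psi(k)=\frac1\pi\int_0^\infty\psi(z^2)\cos kz\,dz$, and let $G$ be the Barnes function. The expression conjectured in [1] is

$$S_\ell=R\tilde\psi(0)+\frac{\nu^2-\ell^2}{2}\log\frac R2+\mathcal C-\frac\ell2f(0)+\frac\beta2\log2\pi+\log\frac{G(1+\ell)}{G(1+\nu)},\tag{3.1}$$

$$\mathcal C=\frac12\int_0^\infty\Big[k\tilde\psi(k)^2-\beta^2\frac{1-e^{-k}}k\Big]dk .$$

The corrections to it depend on the symbol through one function, which we use in two forms:

$$P(u)=\frac2\pi\int_0^\infty\dot f(u+w^2)\,dw,\qquad \mathcal J(s)=\beta+sP(s^2).\tag{3.2}$$

For $s>0$ we have $\mathcal J(s)=\frac{2s}\pi\int_0^\infty\dot\psi(s^2+w^2)\,dw$. Hence $\mathcal J$ and its derivatives decay faster than any power as $s\to+\infty$.

Define $a$ and $R_*$ by

$$aR_*=\nu,\qquad R_*=R-P(a^2).\tag{3.3}$$

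This is the fixed point equation $a=(\ell+\mathcal J(a))/R$. For large $R$ the map is a contraction of a strip around the real axis, and $a$ is the unique root in that strip. Finally, put

$$x_k=a^{2k}j_k,\qquad j_k=R_*^{-1}(-2\partial_u)^kP(u)\big|_{u=a^2},\qquad Y(s)=R-P(s^2).$$

The terms of the expansion are

$$\mathcal F_0=\frac{\nu^2}2\log\frac{R_*}R-\frac34\nu^2+\int_0^aY(s)\Big(\nu-\frac s2Y(s)\Big)ds,\tag{3.4}$$

$$\mathcal F_1=-\frac18\log\frac{R_*}R-\frac1{24}\log(1+x_1),\tag{3.5}$$

$$\mathcal F_h=\nu^{2-2h}\big[\Phi_h(x)-\Phi_h(0)\big]\qquad(h\ge2),\tag{3.6}$$

where

$$\Phi_h(x)=\sum_{n\ge1}\frac{(-1)^n}{n!}\sum_{k_1,\dots,k_n\ge2}\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_h\,\frac{\prod_i\big[(2k_i-1)!!+x_{k_i}\big]}{(1+x_1)^{2h-2+n}}.\tag{3.7}$$

Here $\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_h$ are the intersection numbers of $\psi$-classes on $\overline{\mathcal M}_{h,n}$. They vanish unless $\sum(k_i-1)=3h-3$, so the sum is finite. For example,

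$$\Phi_2=-\frac{105+x_4}{1152(1+x_1)^3}+\frac{29(3+x_2)(15+x_3)}{5760(1+x_1)^4}-\frac{7(3+x_2)^3}{1440(1+x_1)^5}.$$

We show below that (3.6) extends continuously to $\nu=0$.

**Theorem.** *Let $\sigma$ be admissible and $H\ge0$. There are constants $R_0$ and $C$, depending only on $\sigma$, $\ell_0$ and $H$, such that for all $R\ge R_0$ and all $\ell\ge\ell_0$,*

$$\mathbb O_\ell=\exp\Big(S_\ell+\sum_{h=0}^H\mathcal F_h+\mathcal E\Big),\qquad|\mathcal E|\le CR^{-2H-1}.\tag{3.8}$$

*Moreover, $\mathcal F_h=O(R^{1-2h})$ uniformly in $\ell$ for each $h\ge1$.*

## 4 Octagon at strong coupling

Put $\bar\nu=\nu/R$ and $b=1+|\bar\nu|$. We call the set $R\ge Cb^M$ the *inner region*. It is preserved when $R$ increases at fixed $\ell$.

We write $X=\mathcal O(R^{-n})$ if $|(R\partial_R)^jX|\le Cb^MR^{-n}$ holds in the inner region for each $j\ge0$. The constants $C$ and $M$ may grow from line to line. They depend on $n$, $j$, $\sigma$ and $\ell_0$, but not on $\ell$ or $R$. The powers of $b$ will be removed in Section 6.

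Let $\kappa=\sqrt{\bar\nu^2-\lambda}$ and $\Omega(u)=\tilde\psi(0)+\frac12\int_0^uP$.

**Proposition 2.** *In the inner region $\mathbb O_\ell\ne0$, and*

$$Q=\Omega(\bar\nu^2)+\frac{\nu^2-\ell^2}{2R}+\Big(\bar\nu^2+\frac1R\Big)\mathcal O(R^{-1}),\qquad 2\kappa W=1+\mathcal O(R^{-1}),\tag{4.1}$$

*the latter uniformly for $\lambda\notin\Sigma_{2\delta/3}$. At fixed $\ell$ and $R\to\infty$,*

$$q(0)=e^{-f(0)/2}\varphi_\nu(0)\,(1+o(1)).\tag{4.2}$$

The proof is a scalar version of the Deift–Zhou method [17]. We build $q$ and $r$ from Bessel functions of the shifted order $\nu$, used along the entire positive axis.

### 4.1 A Wiener–Hopf problem

Let $D$ be the set of $\kappa$ for which $\lambda=\bar\nu^2-\kappa^2$ lies in $\Sigma_{\delta/3}$. It is symmetric under $\kappa\to-\kappa$. Its boundary consists of two Lipschitz graphs over the imaginary axis. Their Lipschitz constants are bounded above, and their separation is bounded below, uniformly in $\bar\nu$. The Cauchy operator on $L^2(\partial D)$ is therefore uniformly bounded [18].

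For $\lambda\notin\Sigma_{\delta/3}$ and $\operatorname{Re}\kappa>0$, define $\rho(\pm\kappa)$ by

$$\varphi_\nu'/\varphi_\nu=\kappa\,(1+2\rho(\kappa)),\qquad\theta_\nu'/\theta_\nu=-\kappa\,(1+2\rho(-\kappa)).$$

Appendix B shows that

$$|\rho|\le C\Big(\frac{\bar\nu^2}{R|\kappa|^3}+\frac1{R^2|\kappa|^2}\Big).\tag{4.3}$$

To factorize the symbol, set

$$w(\kappa)=\frac\kappa\pi\int_0^\infty\frac{f(\bar\nu^2+s^2)}{s^2+\kappa^2}\,ds\qquad(\operatorname{Re}\kappa>0).$$

By the Plemelj formula, $\omega=w-\frac12f(\lambda)$ extends to an odd holomorphic function on $D$.

Write $f=f_0-\beta\log(1+\lambda)$, so that $f_0=O(1/\lambda)$. The first term gives a bounded contribution to $w$. The second contributes $-\beta\log(\kappa+\sqrt{1+\bar\nu^2})$. It follows that $|e^{\pm2\omega}|\le Cb^M$ on $\partial D$, and that

$$w=-\beta\log\kappa+\Omega(\bar\nu^2)/\kappa+O(\kappa^{-2})\qquad(\kappa\to\infty\text{ outside }D).\tag{4.4}$$

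For $\zeta\in L^2(\partial D)$ let

$$\Psi(\kappa)=1-\frac1{2\pi i}\oint_{\partial D}\frac{\zeta(\kappa_1)\,d\kappa_1}{\kappa_1-\kappa}.$$

Its restrictions to $D$ and to the exterior satisfy $\Psi_{\rm out}-\Psi_{\rm in}=\zeta$ on $\partial D$. We require

$$\zeta(\kappa)=\rho(\kappa)\big[\Psi_{\rm in}(\kappa)-e^{2\omega(\kappa)}\Psi_{\rm in}(-\kappa)\big].\tag{4.5}$$

By (4.3), this equation is a contraction on $L^2(\partial D)$ in the inner region. Its solution obeys

$$\|\zeta\|_{L^1}+\|\zeta\|_{L^2}\le Cb^M\big(\bar\nu^2R^{-1}+R^{-2}\big).\tag{4.6}$$

### 4.2 Construction of the solutions

Separate even and odd parts, $e^{-\omega}\Psi_{\rm in}=d_1(\lambda)+\kappa\,d_2(\lambda)$. The functions $d_1,d_2$ are holomorphic in $\Sigma_{\delta/3}$. Define

$$\tilde q=e^{-f/2}(d_1\varphi_\nu+d_2\varphi_\nu'),\qquad\tilde r=e^{f/2}(d_1\theta_\nu+d_2\theta_\nu')\qquad\text{in }\Sigma_{\delta/3},\tag{4.7}$$

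$$\tilde q=e^{-w(\kappa)}\varphi_\nu\Psi_{\rm out}(\kappa),\qquad\tilde r=e^{w(\kappa)}\theta_\nu\Psi_{\rm out}(-\kappa)\qquad\text{outside it}.\tag{4.8}$$

Equation (4.5) says exactly that these definitions agree on the boundary. Thus $\tilde q$ is entire, and $\tilde r_+-\tilde r_-=i\pi\lambda^\nu e^f\tilde q=i\pi\lambda^\ell\sigma\tilde q$. On the positive axis $\tilde q$ is polynomially bounded. By (4.4), $\tilde q/\varphi$ and $\tilde r/\theta$ tend to $1$ as $\lambda\to\infty$ outside $\Sigma_{2\delta/3}$.

We claim that $(\tilde q,\tilde r)=(q,r)$ whenever $\mathbb O_\ell\ne0$. Put

$$\tilde c_1=\tilde r\varphi'-\tilde q\theta',\qquad\tilde c_2=\tilde q\theta-\tilde r\varphi .$$

These functions have the same jumps as the right-hand sides for $c_1,c_2$ in (2.4), evaluated with $\tilde q$ in place of $q$. The two differences are therefore entire. Their singularity at $\lambda=0$ is removable because $\ell,\nu>-1$.

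The differences are bounded by $Ce^{C|\lambda|^{1/2}}$, up to an inverse power of the distance to the contours. That factor can be dropped, since the logarithm of the modulus is subharmonic. They also tend to zero outside $\Sigma_{2\delta/3}$. By the Phragmén–Lindelöf principle they vanish.

The identity $\tilde q=\tilde c_1\varphi+\tilde c_2\varphi'$ now reads $(1-K\chi)\tilde q=\varphi$. Hence $\tilde q=q$, and then $\tilde r=r$.

### 4.3 Proof of Proposition 2

As $\lambda\to-\infty$, (2.4) gives $q/\varphi=1-Q/p+O(p^{-2})$. The Bessel functions satisfy

$$\varphi_\nu/\varphi_\ell=p^{-\beta}\Big(1-\frac{\nu^2-\ell^2}{2Rp}+O(p^{-2})\Big).$$

Comparing with (4.8) and (4.4), and using the Wronskian for $W$, we get

$$Q=\Omega(\bar\nu^2)+\frac{\nu^2-\ell^2}{2R}-\frac1{2\pi i}\oint_{\partial D}\zeta\,d\kappa,\qquad 2\kappa W=\frac{\Psi_{\rm out}(\kappa)\Psi_{\rm out}(-\kappa)}{1+\rho(\kappa)+\rho(-\kappa)}.$$

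Together with (4.6), this gives (4.1) without derivatives.

For the derivatives, let $\sigma_s(\lambda)=\sigma(\lambda/s^2)$. Scaling gives

$$\mathbb O_\ell(sR;\sigma)=\mathbb O_\ell(R;\sigma_s),\qquad W(sR,\lambda;\sigma)=s\,W(R,s^2\lambda;\sigma_s).\tag{4.9}$$

The construction above is holomorphic in $s$ in a fixed complex disc around $1$, with uniform bounds. Cauchy's inequalities in $s$ then bound all powers of $R\partial_R$.

By (4.9), $\mathbb O_\ell$ is analytic in $R>0$. It tends to $1$ as $R\to0$, so its zeros are isolated. Its logarithmic derivative is locally bounded in the inner region, so it has no zeros there.

Finally, (4.7) gives $q(0)=e^{-f(0)/2}\varphi_\nu(0)\big[d_1(0)+d_2(0)(\nu+\frac12)/R\big]$. At fixed $\ell$ we have $\bar\nu\to0$ and $\Psi_{\rm in}\to1$ near $\kappa=0$. Since $\omega(0)=0$, it follows that $d_1(0)\to1$ and $d_2(0)$ stays bounded. This proves (4.2). ∎

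## 5 Strong coupling expansion

### 5.1 String equation

Proposition 2 implies $U=\bar\nu^2+\mathcal O(R^{-1})$. At fixed $\ell$ it gives $U=(\nu^2-\frac14)R^{-2}+O(R^{-3})$.

Let $\mathcal L=-\partial_R^3+4U\partial_R+2U'$. By (2.5), $\mathcal LW=4\lambda W'$. This equation has the first integral

$$4(U-\lambda)W^2-2WW''+W'^2=1,\tag{5.1}$$

where the constant follows from (4.1) as $R\to\infty$.

Let $\Gamma$ be the boundary of $\Sigma_{2\delta/3}$, oriented clockwise, and write $[F]=\frac1{2\pi i}\int_\Gamma FW\,d\lambda$. Since $W_+-W_-=i\pi\lambda^\ell\sigma q^2$, the first relation in (2.6) becomes $(RQ)'=-2[\lambda\dot\psi]$. One more derivative gives

$$RU'+2U=4[\lambda\dot\psi]'.\tag{5.2}$$

Define $\mathcal R=R-2[\dot f]$. Using $\lambda\dot f=\lambda\dot\psi-\beta$, we find

$$\mathcal L\mathcal R=4U+2RU'-8[\lambda\dot\psi]'+\frac{8\beta}{2\pi i}\int_\Gamma W'd\lambda .$$

The last integral vanishes, because $W'=\mathcal LW/(4\lambda)$ is holomorphic and $O(|\lambda|^{-3/2})$ outside the sector. By (5.2), $\mathcal L\mathcal R=0$. Multiplying by $2\mathcal R$ and integrating, we obtain the exact equation

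$$4U\mathcal R^2-2\mathcal R\mathcal R''+\mathcal R'^2=4\nu^2.\tag{5.3}$$

The constant is again fixed at $R\to\infty$, where $\mathcal R=R+\mathcal O(1)$.

### 5.2 Iterative solution

Solve (5.1) for the undifferentiated $W$ and iterate, starting from (4.1). Each iteration gains a factor $R^{-2}$. Uniformly on $\Gamma$,

$$W=\sum_{h=0}^H\mathcal D_h\frac1{2\sqrt{u-\lambda}}\Big|_{u=U}+\kappa^{-1}\mathcal O(R^{-2H-2}).$$

This is the Gelfand–Dickey expansion. Each $\mathcal D_h$ is a polynomial in $\partial_u$. Its coefficients are polynomials in $U',U'',\dots$ with $2h$ derivatives in every term:

$$\mathcal D_0=1,\qquad\mathcal D_1=-\tfrac16U''\partial_u^2-\tfrac1{12}U'^2\partial_u^3,\qquad\dots$$

Since $\frac1{2\pi i}\int_\Gamma\dot f\,(u-\lambda)^{-1/2}d\lambda=P(u)$, we get

$$\mathcal R=R-\sum_{h=0}^H(\mathcal D_hP)(U)+\mathcal O(R^{-2H-2}).\tag{5.4}$$

We first solve (5.3) and (5.4) formally. Attach a factor $\hbar$ to each $R$-derivative and put $U=\sum_h\hbar^{2h}U_h$. The lowest order gives $U_0=a^2$, with $a$ as in (3.3).

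At order $\hbar^{2h}$ the unknown $U_h$ appears multiplied by $4R_*^2(1+x_1)$, so it is uniquely determined. Differentiation of (3.3) shows that the operator $\mathsf d=R_*(1+x_1)\partial_R$ acts by

$$\mathsf d\,a^2=-2a^2,\qquad\mathsf d\,R_*=R_*,\qquad\mathsf d\,j_k=a^2j_{k+1}-j_k .$$

By induction, $R_*^{2h}U_h$ is a polynomial in $a^2$, the $j_k$ and $(1+x_1)^{-1}$. In particular, $U_h=\mathcal O(R^{-2h})$, with no singularity at $\nu=0$.

For constant $P$ the exact solution is $U=a^2-\hbar^2/(4R_*^2)$. So for $h\ge2$ the polynomial vanishes when all $j_k$ do. Since $j_k=O(1/R)$,

$$U_h=O(R^{-2h-1})\qquad(h\ge2,\ |\bar\nu|\le1).\tag{5.5}$$

Now set $\hbar=1$ and $\Delta U=U-\sum_{h\le H}U_h$. We know that $\Delta U=\mathcal O(R^{-1})$. Both $U$ and the truncated sum satisfy (5.3), divided by $4R^2$ and with (5.4) inserted, up to $\mathcal O(R^{-2H-2})$. Subtracting the two equations gives

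$$\Delta U=\sum_j\mathcal O(R^{-1})\,(R\partial_R)^j\Delta U+\mathcal O(R^{-2H-2}),$$

with finitely many $j$. Each use of this relation gains one power of $R$. Therefore

$$U=\sum_{h=0}^HU_h+\mathcal O(R^{-2H-2}).\tag{5.6}$$

### 5.3 Expansion coefficients

Let $\nu\ne0$. By (5.3), the formal series $\mathcal R/(2\nu)$ satisfies (5.1) at $\lambda=0$, with leading term $1/(2a)$. Such a formal solution is unique, so it equals the Gelfand–Dickey series at $\lambda=0$. Hence

$$R=\sum_{h\ge0}\hbar^{2h}(\mathcal D_hX)(U),\qquad X(u)=P(u)+\frac\nu{\sqrt u},\tag{5.7}$$

where $\sqrt u=a$ at $u=a^2$.

We use two known results on $F_h=\langle\exp\sum_kt_k\tau_k\rangle_h$. To state them, take $R=t_0$ and $X=v-\sum_{k\ge1}t_kv^k/k!$, with $v=-u/2$.

1. The Witten–Kontsevich theorem [19], in its string equation form, says that $U=-2\sum_h\hbar^{2h}F_h''$ solves the first equation in (5.7).
2. Let $M_k=(-2\partial_u)^kX$, evaluated at the root of $X=R$. The Itzykson–Zuber formula [20] says that $F_1=-\frac1{24}\log M_1$ and, for $h\ge2$,

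$$F_h=\sum_{n\ge1}\frac{(-1)^n}{n!}\sum_{k_i\ge2}\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_h\frac{M_{k_1}\cdots M_{k_n}}{M_1^{2h-2+n}}.\tag{5.8}$$

For any $X$ we have $M_k'=M_{k+1}/M_1$. So for $h\ge1$, both $U_h$ and $F_h''$ are universal polynomials in the $M_k$ and $1/M_1$. In the Witten–Kontsevich model the $M_k$ are independent variables. The relation $U_h=-2F_h''$ is therefore a polynomial identity, and it holds for our $X$ as well.

In our case $M_k=R_*a^{-2k}[(2k-1)!!+x_k]$. Using $\sum(k_i-1)=3h-3$, we find

$$F_1=\mathcal F_1-\tfrac18\log R+\tfrac1{12}\log|\nu|,\qquad F_h=\nu^{2-2h}\Phi_h(x).$$

For genus zero, write $R_*=\nu/a$ in the logarithm in (3.4). The resulting expression is stationary in $a$, which gives

$$\mathcal F_0'=\Omega(a^2)-\Omega(0)+\nu a-\frac{Ra^2}2-\frac{\nu^2}{2R},\qquad\mathcal F_0''=\frac{\nu^2}{2R^2}-\frac{a^2}2 .$$

Consequently, for $H\ge1$ the sum $\mathcal S_H=S_\ell+\sum_{h\le H}\mathcal F_h$ satisfies

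$$\mathcal S_H''=\tfrac12\Big(V-\sum_{h\le H}U_h\Big).\tag{5.9}$$

At fixed $\nu$, all $\mathcal F_h$ and $\mathcal F_h'$ vanish as $R\to\infty$. For $h\ge2$ this gives

$$\mathcal F_h=-\tfrac12\int_R^\infty(t-R)\,U_h(t)\,dt .$$

This formula extends $\mathcal F_h$, and with it (5.9), to $\nu=0$. With (5.5) it proves $\mathcal F_h=O(R^{1-2h})$ for $|\bar\nu|\le1$. For $\bar\nu\ge1$ the same bound follows from (3.6), because $x_k=O(1/\nu)$. The bound on $\mathcal F_1$ is immediate from (3.5). This proves the last statement of the theorem.

Finally, $(\log\mathbb O_\ell)''=\frac12(V-U)$, and both $Q$ and $\mathcal S_H'$ tend to $\tilde\psi(0)$ at fixed $\ell$. Integrating (5.6) twice from $R=\infty$, we obtain in the inner region

$$\mathbb O_\ell=C_\ell\exp\big(\mathcal S_H+\mathcal O(R^{-2H})\big).\tag{5.10}$$

The constant $C_\ell\neq0$ depends on neither $R$ nor $H$.

## 6 The Widom–Dyson constant

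It remains to show that $C_\ell=1$ and to make the error uniform. Both follow from comparing (5.10) with the behavior at very long bridges.

### 6.1 Shifting the bridge

We have $\varphi_\ell(0)=\sqrt R\,(R/2)^\ell/\Gamma(1+\ell)$. By (2.6) and (4.2), at fixed $\ell$,

$$\frac{\mathbb O_{\ell+1}}{\mathbb O_\ell}\sim e^{-f(0)/2}\Big(\frac R2\Big)^\beta\frac{\Gamma(1+\ell)}{\Gamma(1+\nu)}=e^{S_{\ell+1}-S_\ell}.$$

Hence $C_{\ell+1}=C_\ell$.

### 6.2 Very long bridges

Fix $H\ge1$. Choose $\varepsilon>0$ so small that, for large $R$, the set $\bar\nu\le R^\varepsilon$ lies in the inner region and the error in (5.10) is $O(R^{1-2H})$ there. We now consider the *outer region* $\bar\nu\ge R^\varepsilon$, and write $\bar\ell=\ell/R$.

The trace norm of $\mathbf B_\ell$ is at most

$$\int_0^Rt\,dt\int_0^\infty|\chi(z^2)|\,J_\ell(tz)^2\,z\,dz .$$

For $z\ge\bar\ell/2$ use $|J_\ell|\le1$ and the rapid decay of $\chi$. For $z\le\bar\ell/2$ use $|J_\ell(tz)|\le(ez/2\bar\ell)^\ell$. It follows that $\log\mathbb O_\ell=O(R^{-n})$ in the outer region, for every $n$.

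To estimate $\mathcal S_H$ we use an identity derived in Appendix C. For $\ell,\nu>0$,

$$S_\ell+\mathcal F_0=\Delta_0+\frac12\int_{\bar\ell}^\infty\mathcal J\,(\mathcal J+2\ell-2Rs)\frac{ds}s-\frac12\int_{\bar\ell}^a(\ell+\mathcal J-Rs)^2\frac{ds}s,\tag{6.1}$$

where

$$\Delta_0=\log\frac{G(1+\ell)}{G(1+\nu)}+\frac\beta2\log2\pi+\frac{\nu^2}2\log\nu-\frac{\ell^2}2\log\ell-\frac34(\nu^2-\ell^2).$$

Stirling's formula for $G$ gives $\Delta_0=\frac1{12}\log(\nu/\ell)+O(\ell^{-3})$.

In the outer region $\mathcal J$ and its derivatives are smaller than any power of $\bar\ell$. So both integrals in (6.1) are $O(R^{-n})$. To the same accuracy, $R_*/R=\nu/\ell$ and $(2k-1)!!+x_k=(2k-1)!!\,\ell/\nu$. Therefore $\mathcal S_H=\Delta_H(\ell)+O(R^{-n})$, where

$$\Delta_H(\ell)=\Delta_0-\frac1{12}\log\frac\nu\ell+\sum_{h=2}^H\Phi_h(0)\big(\ell^{2-2h}-\nu^{2-2h}\big).$$

This quantity is independent of $R$ and tends to zero as $\ell\to\infty$.

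### 6.3 End of the proof

For large $\ell$, define $R_1$ by $\nu/R_1=R_1^\varepsilon$. This point belongs to both regions, so (5.10) and Section 6.2 give

$$C_\ell=\exp\big(-\Delta_H(\ell)+O(R_1^{1-2H})\big).$$

Thus $C_\ell\to1$ as $\ell\to\infty$. Since $C_\ell$ is periodic, $C_\ell=1$ for all $\ell$.

The same relation now shows that $\Delta_H(\ell)=O(R_1^{1-2H})$. In the outer region $R\le R_1$, so $\mathbb O_\ell=\exp(\mathcal S_H+O(R^{1-2H}))$ holds there too. This estimate is therefore uniform in $\ell\ge\ell_0$.

Apply it with $H+1$ in place of $H$, and absorb $\mathcal F_{H+1}=O(R^{-2H-1})$ into the error. This proves (3.8) for every $H\ge0$. ∎

## 7 Properties of the expansion

### 7.1 Large bridge

**Corollary.** *Let $g,\ell\to\infty$ with $\bar\ell=\ell/(2g)$ in a compact subset of $(0,\infty)$. Then $\log\mathbb O_\ell$ has a complete expansion in powers of $1/g$, which begins*

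$$\log\mathbb O_\ell=\frac{2g}\pi\int_{\bar\ell}^\infty\psi(z^2)\sqrt{1-\frac{\bar\ell^2}{z^2}}\,dz+\frac12\int_{\bar\ell}^\infty\mathcal J(s)^2\frac{ds}s+\frac{2\mathcal J+\bar\ell\dot{\mathcal J}-4\mathcal J^3}{24\,\ell}\bigg|_{s=\bar\ell}+O(g^{-2}).\tag{7.1}$$

*Proof.* Equation (3.3) gives $a$ as a power series in $1/R$, starting with $a=\bar\ell+\mathcal J(\bar\ell)/R$. Substituting it into (6.1), (3.5) and (3.6) yields the complete expansion.

The term linear in $\mathcal J$ in the first integral of (6.1) gives the first term of (7.1). To see this, write $\mathcal J=\partial_s\frac1\pi\int_0^\infty\psi(s^2+w^2)\,dw$, integrate by parts and exchange the integrals. The quadratic term gives the constant.

The last integral in (6.1) contributes $-\mathcal J^3/(6\ell)+O(R^{-2})$. Finally,

$$\Delta_0+\mathcal F_1=-\frac1{24}\log\Big[\frac{\bar\ell^2}{a^2}\Big(1-\frac{\dot{\mathcal J}(a)}R\Big)\Big]+O(R^{-3})$$

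supplies the remaining $1/\ell$ terms. ∎

The first term of (7.1) is the result of [4,1]. By the Hankel transform formula of Appendix C, applied to the symbol $\sigma(\lambda+\bar\ell^2)$, the second term equals

$$\frac12\int_0^\infty k\,dk\,\Big[\frac1\pi\int_0^\infty\psi(w^2+\bar\ell^2)\cos kw\,dw\Big]^2 .$$

So the constant at large bridge is the strong Szegő constant of the shifted symbol. The shift removes the Fisher–Hartwig singularity, and no $\log g$ term appears.

For the simplest octagon (2.3), expanding $\psi$ in exponentials gives

$$\mathcal J(s)=\frac{2s}\pi\sum_{n\ge1}\big(\cosh n\xi-(-1)^n\cosh ny\big)\,K_0\big(n\sqrt{s^2+\xi^2}\big),\qquad s^2+\xi^2>y^2 .$$

An independent check is provided by $\sigma=1+c^2/\lambda$. This symbol decays too slowly to be admissible, but its determinant is known exactly [10]:

$$\mathbb O_\ell=\Gamma(\ell)\,(cR/2)^{1-\ell}I_{\ell-1}(cR).$$

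Here $\mathcal J(\bar\ell)=t-1$ with $t=\bar\ell/\sqrt{\bar\ell^2+c^2}$. The last two terms of (7.1) become

$$\frac12\log\frac{(1+t)^2}{4t}+\frac{2-9t+12t^2-5t^3}{24\,\ell}.$$

The Debye and Stirling expansions of the exact answer give the same expression.

### 7.2 Finite bridge

At fixed $\ell$ every $\mathcal F_h$ is $O(1/g)$. The theorem then proves the conjectured formula (3.1) for admissible symbols. It also proves that an expansion of the form (1.1) exists, and gives each $A_k$ as a Taylor coefficient of a finite sum of the functions (3.4)–(3.6).

The profile functions $I_n$ of [1] are the Taylor coefficients of $P$:

$$\partial_u^nP(0)=2^{-n}(2n-1)!!\,I_{n+1}.$$

With $g_1=g-I_1/2$ we find

$$\log\mathbb O_\ell=S_\ell+\frac{4\nu^2-1}8\log\frac{g_1}g-\frac{I_2}{(2g_1)^3}\Big(\frac{\nu^4}{24}-\frac{5\nu^2}{48}+\frac3{128}\Big)+O(g^{-5}).$$

The three terms in the bracket come from genus $0$, $1$ and $2$. Their sum is $(4\nu^2-1)(4\nu^2-9)/384$, in agreement with Section 7.1 of [1]. The shifted coupling $g_1$ observed there is the value of $R_*/2$ at $a=0$.

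## 8 Conclusions

The expansion (3.8) describes the octagon at strong coupling for every bridge length. It reduces to (1.1) at fixed $\ell$, solves the double scaling problem posed in [1] to all orders, and covers the crossover $1\ll\ell\ll g$ between them. The symbol enters the corrections only through the function $P$. Everything else is fixed by intersection numbers.

The theorem is asymptotic and does not describe exponentially small terms. Its constants depend on the symbol, so it is not uniform in kinematical limits such as $y\sim g$. Symbols with zeros on the positive axis are also outside its scope.

## Appendix A. Differential equations

Let $T=(1-K\chi)^{-1}$ and $(F_1\otimes F_2)F=F_1\langle F_2F\rangle$. Since $K'=\varphi\otimes\varphi$, we have $Q=-\langle\chi q\varphi\rangle$ and $T'=q\otimes\chi q$.

Put $\hat q=T\varphi'$ and $v=\langle\chi q\varphi'\rangle$. Then

$$q'=\hat q-Qq,\qquad\langle\chi q'\varphi\rangle=v+Q^2,\qquad Q'=-2v-Q^2.$$

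The commutator of $K$ with multiplication by $\lambda$ is $\varphi\otimes\varphi'-\varphi'\otimes\varphi$. It follows that $T(\lambda\varphi)=\lambda q-vq-Q\hat q$, and so $\hat q'=(V-\lambda+2v)q+Q\hat q$. Hence

$$q''=(V-\lambda+2v+Q^2-Q')q=(U-\lambda)q .$$

For $r$, write $r=\theta+\langle\chi qk\rangle$ with

$$k=\frac{\theta(\lambda)\varphi'(\mu)-\theta'(\lambda)\varphi(\mu)}{\lambda-\mu},\qquad k'=\theta(\lambda)\varphi(\mu).$$

Two differentiations give $r''=\theta''+\langle\chi q''k\rangle+(v+Q^2-Q')\theta-Q\theta'$. The equation for $q$ gives $\langle\chi q''k\rangle=(U-\lambda)(r-\theta)+v\theta+Q\theta'$. Together these prove (2.5).

Let $L=TK$. Then $L'=q\otimes q$ and $\delta\log\mathbb O_\ell=\langle\delta\sigma(\mu)L(\mu,\mu)\rangle$. The scaling relation (4.9) gives $RQ=-2\langle\mu\dot\sigma L(\mu,\mu)\rangle$. Its derivative is the first relation in (2.6).

The Bessel recurrences $(\partial_R-\frac{\ell+1/2}R)\varphi_\ell=-\lambda\varphi_{\ell+1}$ and $(\partial_R+\frac{\ell+1/2}R)\varphi_{\ell+1}=\varphi_\ell$ imply the following relation between the kernels of orders $\ell$ and $\ell+1$:

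$$K^{(\ell)}(\lambda,\mu)-\mu K^{(\ell+1)}(\lambda,\mu)=\varphi_{\ell+1}(\lambda)\varphi_\ell(\mu).$$

The right-hand side has rank one, so $\mathbb O_{\ell+1}/\mathbb O_\ell=1+\langle\chi q\varphi_{\ell+1}\rangle$. The same identity gives $K^{(\ell)}(0,\mu)=\varphi_\ell(0)\varphi_{\ell+1}(\mu)$. Hence this ratio equals $q(0)/\varphi_\ell(0)$.

## Appendix B. Bessel functions of arbitrary order

Let $x=pR$ and $k=R\kappa=\sqrt{\nu^2+x^2}$. For $\lambda\notin\Sigma_{\delta/3}$, the modulus $|x|$ is large and $|\arg x|$ stays away from $\pi/2$. So $|k|$ is comparable to $|\nu|+|x|$. The bound (4.3) follows from

$$\tfrac12+x\partial_x\log I_\nu=k+\frac{\nu^2}{2k^2}+O(k^{-1}),\qquad\tfrac12+x\partial_x\log K_\nu=-k+\frac{\nu^2}{2k^2}+O(k^{-1}).\tag{B.1}$$

If $\nu\ge|x|^{1/4}$, use Debye's expansion [21, §10.41]. Its $j$-th term is $O(k^{-j})$, and its remainder after four terms is $O(\nu^{-4})=O(k^{-1})$, uniformly in the sector. Thus

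$$I_\nu=(2\pi k)^{-1/2}e^k\Big(\frac x{\nu+k}\Big)^\nu\big(1+O(k^{-1})\big).$$

If $|\nu|\le|x|^{1/4}$, use Hankel's expansion with its error bound [21, §10.40]:

$$I_\nu=(2\pi x)^{-1/2}e^x\Big(1-\frac{4\nu^2-1}{8x}+O\Big(\frac{1+\nu^4}{x^2}\Big)\Big).$$

Both estimates hold on slightly larger sets, so Cauchy's formula allows us to apply $x\partial_x$. Either one gives the first relation in (B.1). The function $K_\nu$ is treated in the same way.

## Appendix C. The genus zero term

Write $f=f_0-\beta\log(1+\lambda)$, and let $\tilde f_0$ be the cosine transform defined as for $\tilde\psi$. Then $\tilde\psi=\tilde f_0-\beta(1-e^{-k})/k$. Inserting $f_0(z^2)=2\int_0^\infty\tilde f_0(k)\cos kz\,dk$ into (3.2) gives

$$P(s^2)=-\int_0^\infty k\tilde f_0(k)J_0(ks)\,dk-\frac\beta{\sqrt{1+s^2}}.$$

The last term is the Hankel transform of $-\beta e^{-k}/k$. Also, $\int_0^\infty\tilde f_0\,dk=\frac12f(0)$, and

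$$2\mathcal C=\int_0^\infty\big(k\tilde f_0^2+2\beta\tilde f_0e^{-k}\big)dk-\beta f(0)-\beta^2\log2 .$$

The inversion and Parseval formulas for the Hankel transform then give, up to $o(1)$ as $\Lambda\to\infty$,

$$\int_0^\Lambda P(s^2)\,ds=-\tfrac12f(0)-\beta\log2\Lambda,\qquad\int_0^\Lambda sP(s^2)\,ds=-\tilde\psi(0)-\beta\Lambda,$$

$$\int_0^\Lambda sP(s^2)^2\,ds=2\mathcal C+\beta f(0)+\beta^2\log2\Lambda .$$

Since $\ell+\mathcal J-Rs=\nu-sY$, the two integral terms in (6.1) together equal the limit of

$$\frac12\int_a^\Lambda(\nu-sY)^2\frac{ds}s-\frac12\int_{\bar\ell}^\Lambda(\ell-Rs)^2\frac{ds}s .$$

The first term is

$$\frac{\nu^2}2\log\frac\Lambda a+\int_0^aY\Big(\nu-\frac s2Y\Big)ds-\ell R\Lambda+\frac{R^2\Lambda^2}4+R\tilde\psi(0)-\frac\ell2f(0)+\mathcal C-\frac{\nu^2-\ell^2}2\log2\Lambda+o(1).$$

The subtracted term is

$$\frac{\ell^2}2\log\frac{\Lambda R}\ell-\ell R\Lambda+\frac{R^2\Lambda^2}4+\frac34\ell^2 .$$

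With $a=\nu/R_*$, their difference tends to $S_\ell+\mathcal F_0-\Delta_0$. This proves (6.1).

## References

[1] A. V. Belitsky, G. P. Korchemsky, *Crossing bridges with strong Szegő limit theorem*, arXiv:2006.01831.

[2] F. Coronado, *Perturbative four-point functions in planar $\mathcal N=4$ SYM from hexagonalization*, arXiv:1811.00467.

[3] I. Kostov, V. B. Petkova, D. Serban, *Determinant formula for the octagon form factor in $\mathcal N=4$ SYM*, arXiv:1903.05038.

[4] T. Bargheer, F. Coronado, P. Vieira, *Octagons II: strong coupling*, arXiv:1909.04077.

[5] E. Basor, T. Ehrhardt, *Asymptotics of determinants of Bessel operators*, Commun. Math. Phys. 234 (2003) 491.

[6] E. Basor, T. Ehrhardt, *On the asymptotics of certain Wiener–Hopf-plus-Hankel determinants*, New York J. Math. 11 (2005) 171.

[7] S. M. Gorbunov, *Speed of convergence in the central limit theorem for the determinantal point process with the Bessel kernel*, arXiv:2403.16219.

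[8] Y. Huang, S.-X. Xu, Y.-Q. Zhao, *Asymptotics of the finite-temperature Bessel kernel determinant*, arXiv:2612.32059.

[9] M. Beccaria, G. P. Korchemsky, A. A. Tseytlin, *Strong coupling expansion in $\mathcal N=2$ superconformal theories and the Bessel kernel*, arXiv:2207.11475.

[10] Z. Bajnok, B. Boldis, G. P. Korchemsky, *Solving four-dimensional superconformal Yang-Mills theories with Tracy-Widom distribution*, arXiv:2409.17227.

[11] C. Charlier, J. Lenells, *The hard-to-soft edge transition: exponential moments, central limit theorems and rigidity*, arXiv:2104.11494.

[12] A. R. Its, A. G. Izergin, V. E. Korepin, N. A. Slavnov, *Differential equations for quantum correlation functions*, Int. J. Mod. Phys. B4 (1990) 1003.

[13] S. Dalley, C. V. Johnson, T. R. Morris, A. Wätterstam, *Unitary matrix models and 2D quantum gravity*, Mod. Phys. Lett. A7 (1992) 2753.

[14] G. Ruzza, *Bessel kernel determinants and integrable equations*, arXiv:2401.11213.

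[15] M. Kazarian, P. Norbury, *Polynomial relations among kappa classes on the moduli space of curves*, arXiv:2112.11672.

[16] D. Yang, Q. Zhang, *On the Hodge-BGW correspondence*, arXiv:2112.12736.

[17] P. Deift, X. Zhou, *A steepest descent method for oscillatory Riemann–Hilbert problems*, Ann. Math. 137 (1993) 295.

[18] R. Coifman, A. McIntosh, Y. Meyer, *L'intégrale de Cauchy définit un opérateur borné sur $L^2$ pour les courbes lipschitziennes*, Ann. Math. 116 (1982) 361.

[19] E. Witten, Surveys Diff. Geom. 1 (1991) 243; M. Kontsevich, Commun. Math. Phys. 147 (1992) 1.

[20] C. Itzykson, J.-B. Zuber, *Combinatorics of the modular group II: the Kontsevich integrals*, hep-th/9201001; see also Q. Zhang, J. Zhou, *On Itzykson-Zuber ansatz*, arXiv:1904.09071.

[21] *NIST Digital Library of Mathematical Functions*, Chapter 10; error bounds in F. W. J. Olver, *Asymptotics and Special Functions*, Chapters 7 and 10.
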